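# Limits of Soliton Structures in the Two-Dimensional Continuous Heisenberg Ferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pritula and Vekslerchik related the uniformly moving structures of the isotropic $(2+1)$-dimensional Landau–Lifshitz model to the Ablowitz–Ladik hierarchy and obtained $N$-soliton and elliptic solutions. We determine how much of the solution space this construction reaches. On an arbitrary open set, a spin field is a locally uniform limit of $N$-soliton structures if and only if it extends to a solution across all holes of the set. In particular, every solution in a simply connected domain is such a limit. The same holds for solitons on any background. Their eigenvalues can be confined to a prescribed set, bounded away from zero, exactly when this set violates the Blaschke condition. The extension across holes rests on an explicit bound for the gradient in terms of the local energy, which requires no smallness. Thus moving structures of bounded energy, unlike static ones, cannot shrink to a point.

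## 1 Introduction

At distances much larger than the lattice spacing, an isotropic ferromagnetic film is described by the Landau–Lifshitz equation

$$
\partial_t\vec S=g\,[\vec S\times\Delta\vec S],\qquad \vec S^{\,2}=1. \tag{1.1}
$$

No general method of integrating it is known, and its exact theory rests on reductions. The one-dimensional reduction is solved by inverse scattering. The static one is the harmonic map equation, whose instantons [4] can have any size.

Here we deal with structures that move without change of shape. Let the velocity $v>0$ be directed along the $x$-axis, and put $z=\frac{v}{4g}(x-vt+iy)$. From now on gradients and areas refer to the $z$-plane. Equation (1.1) becomes

$$
\Delta\vec S+|\nabla\vec S|^2\vec S=4\,[\vec S\times(\vec S_z+\vec S_{\bar z})]. \tag{1.2}
$$

All solutions are assumed smooth, and a solution in the whole plane is called *entire*.

A zero-curvature representation of (1.2) goes back to Papanicolaou [2]. Pritula and Vekslerchik [1], building on [3], connected (1.2) with the Ablowitz–Ladik hierarchy (ALH). They used this connection to produce particular solutions and left the general solution aside. We show that their $N$-soliton structures approximate every solution, subject to one necessary condition, namely that the solution extend across the holes of its domain.

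The closest earlier results on the size of a soliton family concern harmonic maps. Dorfmeister, Pedit and Wu [5] represented all such maps by holomorphic potentials. Burstall and Pedit [6] placed the maps of semisimple finite type in dressing orbits of vacuum solutions, and Wu [8] studied the invariants of dressing orbits. The description of Bäcklund transformations by rational loops is due to Uhlenbeck and Terng [9]. We use these techniques, but the cited results do not give approximation of arbitrary solutions by solitons. The linear prototype of such a statement is Runge's theorem.

As for estimates, the standard theory of equations like (1.2) bounds the gradient only where the energy is small, and for harmonic maps this restriction is essential [10]. We remove it for (1.2) by using the whole infinite Toda lattice contained in the ALH. Integration of Toda equations against Green's functions is familiar from the value distribution of holomorphic curves; see [11]. Other rigorous work on travelling structures concerns existence in different settings, with easy-plane anisotropy [12] or with precession [13].

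The results are formulated in Section 2. The gradient estimate and the extension across holes are derived in Section 3, and the approximation in Sections 4 and 5. Two auxiliary facts are proved in the Appendix.

## 2 The Heisenberg equation, the ALH and the Toda lattice

We first put the correspondence of [1] into the form needed below. Write $S=\sum S_a\sigma^a$, $\sigma=\sigma^3$, $\sigma^\pm=\frac12(\sigma^1\pm i\sigma^2)$, $\partial=\partial/\partial z$ and $\bar\partial=\partial/\partial\bar z$. Equation (1.2) is equivalent to

$$
[S,S_{z\bar z}]+2i(S_z+S_{\bar z})=0. \tag{2.1}
$$

Consider the linear problem $\partial\Psi=V\Psi$, $\bar\partial\Psi=W\Psi$ with

$$
V=\Big(\frac{i}{2\mu}+\beta\Big)\sigma+i\bar q_0\sigma^+-\frac{iq_1}{\mu}\sigma^-,\qquad
W=\Big(\frac{i\mu}{2}-\bar\beta\Big)\sigma-i\mu\bar q_1\sigma^++iq_0\sigma^-. \tag{2.2}
$$

Here $\mu$ is the square of the spectral parameter of [1]. An $SL(2,\mathbb C)$-valued solution $\Psi$ that is holomorphic in $\mu\in\mathbb C^*$ and unitary for $|\mu|=1$ will be called a *frame* of the field $S=\Psi^{-1}\sigma\Psi|_{\mu=1}$.

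The compatibility conditions are $\bar\partial\beta+\partial\bar\beta=|q_0|^2-|q_1|^2$ and $X_0+X_1/\mu=0$, where

$$
X_0=i(\partial+2\beta)q_0-q_1,\qquad X_1=i(\bar\partial-2\bar\beta)q_1-q_0 .
$$

At $\mu=1$ one has

$$
\Psi S_z\Psi^{-1}=2i(\bar q_0\sigma^++q_1\sigma^-),\qquad |\nabla\vec S|^2=8\big(|q_0|^2+|q_1|^2\big), \tag{2.3}
$$

and the left-hand side of (2.1) equals $4\Psi^{-1}(X_0\sigma^--\bar X_0\sigma^+)\Psi$. So every frame gives a solution.

Conversely, in a simply connected domain write a solution as $S=\Psi_1^{-1}\sigma\Psi_1$ with $\Psi_1\in SU(2)$, and define $\beta,q_0,q_1$ by $\partial\Psi_1\Psi_1^{-1}=V|_{\mu=1}$. Compatibility at $\mu=1$, together with $X_0=0$, gives compatibility for all $\mu$. Hence $S$ has a frame.

From $X_0=X_1=0$ we get $\bar\partial(\bar q_0q_1)=i(|q_1|^2-|q_0|^2)$. Therefore $\beta-\frac i2\bar q_0q_1=-i\partial\vartheta$ with $\vartheta$ real, and the change $\Psi\to e^{i\vartheta\sigma}\Psi$ makes $\beta=\frac i2\bar q_0q_1$. With $p_n=1+|q_n|^2$, the equations now read $i\partial q_0=p_0q_1$ and $i\bar\partial q_1=p_1q_0$. As in [1], they extend to the ALH system

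$$
i\partial q_n=p_nq_{n+1},\qquad i\bar\partial q_n=p_nq_{n-1},\qquad n\in\mathbb Z. \tag{2.4}
$$

Indeed, for $n\ge1$ define $q_{n+1}$ by the first equation. The equations already known give $\partial\bar\partial q_n=-p_n(q_n+\bar q_nq_{n+1}q_{n-1})$, which yields the second equation for $n+1$. Negative $n$ are treated symmetrically. Since $p_n\ge1$, all $q_n$ are smooth.

For $h_n=\bar q_nq_{n+1}$, system (2.4) gives $\partial\ln p_n=i(h_{n-1}-h_n)$ and $\bar\partial h_n=i(|q_{n+1}|^2-|q_n|^2)$. This leads to the Toda equation

$$
\partial\bar\partial\ln p_n=|q_{n+1}|^2-2|q_n|^2+|q_{n-1}|^2. \tag{2.5}
$$

One more differentiation by means of (2.4) gives the conservation law

$$
\bar\partial\Theta_n+\partial|q_n|^2=0,\qquad \Theta_n=p_nq_{n+1}\bar q_{n-1}. \tag{2.6}
$$

We next define solitons on an entire background $S^0$ with frame $\Psi^0$. Take distinct *eigenvalues* $\nu_1,\dots,\nu_N$ with $0<|\nu_j|<1$, and lines $\ell_j\subset\mathbb C^2$. Put

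$$
b_\nu(\mu)=\frac{(\mu-\nu)(1-\bar\nu)}{(1-\bar\nu\mu)(1-\nu)},\qquad b=\prod_j b_{\nu_j},\qquad
D=D_N\cdots D_1,\qquad D_j=1-\pi_j+b_{\nu_j}\pi_j .
$$

Here $\pi_j(z)$ is the orthogonal projector onto $D_{j-1}(\nu_j)\cdots D_1(\nu_j)\Psi^0(z,\nu_j)\ell_j$. Thus $D(z,1)=1$ and $\ker D(z,\nu_j)=\Psi^0(z,\nu_j)\ell_j$. The *$N$-soliton structure* is

$$
S_N=1-2\,\frac{ww^*}{|w|^2},\qquad w=\Psi^0(z,1)^{-1}D(z,0)\begin{pmatrix}0\\1\end{pmatrix}. \tag{2.7}
$$

We check in Section 5 that it is an entire solution.

For the ground state $S^0=\sigma$, take $\Psi^0=\exp[\frac i2(z/\mu+\mu\bar z)\sigma]$ and let $\ell_j$ be spanned by $(c_j,1)^T$. The second column of $D\,\mathrm{diag}(1,1/b)$ then has simple poles at the $\nu_j$. Its residues are constant multiples of $e^{i(z/\nu_j+\nu_j\bar z)}$ times the first column. These are the residue conditions of the reflectionless Ablowitz–Ladik problem, so (2.7) gives the solutions of [1, Section 4], with $\lambda_j^2=\nu_j$.

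Finally, for an open set $\Omega$ let $\widehat\Omega$ be the union of all closed smooth Jordan domains whose boundaries lie in $\Omega$. This is $\Omega$ with its holes filled in. If the components of $\Omega$ are simply connected, then $\widehat\Omega=\Omega$. Every compact subset of $\widehat\Omega$ lies in finitely many disjoint Jordan domains of this kind: take a finite cover, fill in its holes and smooth the boundary.

Our two results are as follows.

**(A)** *Let $\Omega\subset\mathbb C$ be a nonempty open set, $S^0$ any entire solution, and $\mathcal E$ a subset of an annulus $0<a\le|\nu|<1$. Suppose that*

$$
\sum_{\nu\in\mathcal E}(1-|\nu|)=\infty. \tag{2.8}
$$

*Then the locally uniform limits in $\Omega$ of the structures (2.7) with eigenvalues in $\mathcal E$ are exactly the restrictions to $\Omega$ of the solutions of (1.2) in $\widehat\Omega$. All derivatives converge as well. If the sum (2.8) is finite, some entire solution is not such a limit.*

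**(B)** *Let $\vec S$ solve (1.2) in the disc $B_R=\{|z|<R\}$, $R\le1$, and let $M\ge1$ be any integer. Then*

$$
\int_{B_R}|\nabla\vec S|^2\le2\pi M\quad\Longrightarrow\quad|\nabla\vec S(0)|\le4\Big(\frac{16M}{R}\Big)^{4M}. \tag{2.9}
$$

## 3 Energy and the size of stationary structures

To derive (B) we may assume that $\vec S$ is smooth in the closed disc. By (2.3),

$$
\int_{B_R}\big(|q_0|^2+|q_1|^2\big)\le\frac{\pi M}{4}. \tag{3.1}
$$

The idea is to use the lattice sites $|n|\le M$ all at once. We write $\delta^2A_n=A_{n+1}-2A_n+A_{n-1}$.

*Integral bounds for the $q_n$.* Put

$$
\phi=\Big(1-\frac{|z|^2}{R^2}\Big)^2,\qquad A_n=\int_{B_R}\phi\,|q_n|^2,\qquad Y=1+\max_{|n|\le M}\frac{A_n}{\pi R^2}.
$$

We have $p_n\le(1+\phi|q_n|^2)/\phi$, and the mean of $-\ln\phi$ over $B_R$ is $2$. By Jensen's inequality, the mean of $\ln p_n$ is at most $\ln Y+2$ for $|n|\le M$.

Both $\phi$ and $\nabla\phi$ vanish on the boundary, $\partial\bar\partial\phi\le2/R^2$, and $\ln p_n\ge0$. Hence (2.5) gives

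$$
\delta^2A_n=\int_{B_R}(\partial\bar\partial\phi)\ln p_n\le2\pi(\ln Y+2),\qquad|n|\le M .
$$

Summing twice from $0\le A_0,A_1\le\pi M/4$, we find for $|n|\le M$

$$
A_n\le(M+1)\frac{\pi M}4+\pi M(M+1)(\ln Y+2)\le\pi M^2\Big(2\ln Y+\frac92\Big).
$$

Since $M/R\ge1$ and $\ln Y\le2(\sqrt Y-1)$, this gives $Y\le(M/R)^2(2\ln Y+\frac{11}2)\le\frac{11}2(M/R)^2\sqrt Y$. Therefore

$$
Y\le31\,(M/R)^4. \tag{3.2}
$$

*The pointwise bound.* Fix $m\in\{0,1\}$ and let $z_*$ maximize $(1-|z|/R)^{8M}p_m(z)$ over the closed disc. Put $d=1-|z_*|/R>0$, and let $B_*$ be the disc with centre $z_*$ and radius $r=Rd/2$. In $B_*$ one has

$$
p_m\le P:=2^{8M}p_m(z_*),\qquad\phi\ge d^2/4 .
$$

Consequently the mean of $\ln p_n$ over $B_*$ satisfies

$$
\langle\ln p_n\rangle\le\ln(16Y/d^4),\qquad|n|\le M. \tag{3.3}
$$

Now take $\psi=\tau-1-\ln\tau\ge0$, where $\tau=|z-z_*|^2/r^2$. This function vanishes on the boundary of $B_*$ together with its gradient, and $\partial\bar\partial\psi=r^{-2}-\pi\delta_{z_*}$. By (2.5), the nonnegative numbers $T_n=\pi^{-1}\int_{B_*}\psi|q_n|^2$ obey

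$$
\delta^2T_n=\langle\ln p_n\rangle-\ln p_n(z_*).
$$

Multiply by $M-|n-m|$ and sum over $|n-m|<M$. The left-hand side becomes $T_{m+M}+T_{m-M}-2T_m\ge-2T_m$. Dropping the terms $\ln p_n(z_*)\ge0$ with $n\ne m$ and using (3.3), we obtain

$$
M\ln p_m(z_*)\le2T_m+M^2\ln(16Y/d^4). \tag{3.4}
$$

To estimate $T_m$, note that $r\le1$ gives

$$
\psi\le\ln P+\ln_+\frac1{P|z-z_*|^2}.
$$

The last term has integral $\pi/P$ over the plane. From (3.1) and $|q_m|^2\le P$ we get $T_m\le\frac M4\ln P+1$. So half of the left-hand side of (3.4) absorbs the term with $\ln p_m(z_*)$ on the right, and

$$
\ln p_m(z_*)\le8M\ln2+4+2M\ln(16Y)-8M\ln d .
$$

By the choice of $z_*$, by (3.2), and since $256\cdot31\,e^2<16^4$,

$$
p_m(0)\le d^{8M}p_m(z_*)\le e^4(256Y)^{2M}\le(16M/R)^{8M}.
$$

Together with (2.3) this proves (2.9).

A gradient bound for (1.2) gives bounds for all derivatives, by the interior $W^{2,p}$ and Schauder estimates. Thus *any family of solutions with locally bounded energy is relatively compact in $C^\infty_{\rm loc}$.*

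*Extension across holes.* Let entire solutions $\vec S^{(j)}$ converge locally uniformly in $\Omega$. Near any point of $\Omega$ they eventually stay within $1/4$ of a constant vector $\vec c$. Multiplying (1.2) by $\chi^2(\vec S-\vec c)$, where $\chi\ge0$ is a cutoff function, gives

$$
\frac34\int\chi^2|\nabla\vec S|^2\le\int\Big(\chi^2+\frac12\chi|\nabla\chi|\Big)|\nabla\vec S| .
$$

So the energy is locally bounded in $\Omega$, and the convergence holds there with all derivatives.

Consider now a Jordan domain with boundary in $\Omega$. Choose a compactly supported $\chi\ge0$, equal to $1$ on this domain, with $\nabla\chi$ supported in $\Omega$. Multiplying (2.6) by $z\chi$ and integrating, we get

$$
\int\chi|q_n|^2=-\int z\big(\Theta_n\bar\partial\chi+|q_n|^2\partial\chi\big). \tag{3.5}
$$

Here $|\Theta_0|=|q_1||\bar\partial q_0|$ and $|\Theta_1|=|q_0||\partial q_1|$. Differentiating (2.3), with $\beta=\frac i2\bar q_0q_1$, shows that both are bounded in terms of the first two derivatives of $\vec S$.

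Hence (3.5) with $n=0,1$ bounds the energy of $\vec S^{(j)}$ inside the Jordan domain, uniformly in $j$. By (B), a subsequence converges to a solution in $\widehat\Omega$. This proves that every limit in (A) extends to $\widehat\Omega$.

This condition is a real restriction. The flux of the current $\vec S\times\nabla\vec S+4\vec S\,\nabla\mathrm{Re}\,z$ through a closed curve vanishes if the solution extends inside the curve. On the other hand, the linearization of (1.2) at $(0,0,1)$ has the solution $S_1+iS_2=e^{2i\,\mathrm{Re}\,z}Y_0(2|z|)$, where $Y_0$ is the Bessel function of the second kind, and its flux around the origin is nonzero. On a thin annulus the linearized Dirichlet problem is invertible. The implicit function theorem then gives solutions of (1.2) with nonzero flux.

For static fields both conclusions fail. Instantons shrink at fixed energy. Moreover, the field with stereographic coordinate $e^{1/z}$ is a limit of instantons in the punctured plane, but has no extension to the origin.

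## 4 Gauge equivalence and holomorphic linear problems

Fix $0<\rho<1/2$. Its value, which depends only on $\mathcal E$, will be chosen in Section 5. Let $\Lambda$ be the group of smooth maps of the circle $|\mu|=\rho$ into $SL(2,\mathbb C)$, with the $C^\infty$ topology. It has two subgroups:

- $\Lambda_+$ consists of the loops that extend holomorphically to $|\mu|<\rho$ and are lower triangular at $\mu=0$;
- $\Lambda_u$ consists of the loops that extend holomorphically to $\rho<|\mu|<1/\rho$ and are unitary on $|\mu|=1$.

We use McIntosh's theorem [7], [6, Theorem 2.1]: *every $\Phi\in\Lambda$ factors uniquely as $\Phi=B\Psi$, where $\Psi\in\Lambda_u$, $B\in\Lambda_+$ and $B(0)$ has positive diagonal, and the factors depend continuously on $\Phi$.* To obtain this form from the twisted one in [6], take the group $SU(2)$ with the involution $\mathrm{Ad}\,\sigma$, conjugate by $\mathrm{diag}(\zeta^{1/2},\zeta^{-1/2})$, put $\mu=\zeta^2$ and pass to inverses.

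The map $\mathcal S(\Phi)=\Psi(1)^{-1}\sigma\Psi(1)$ is therefore continuous on $\Lambda$, and

$$
\mathcal S(B\Phi)=\mathcal S(\Phi),\qquad\mathcal S(\Phi u)=u(1)^{-1}\mathcal S(\Phi)u(1)\qquad(B\in\Lambda_+,\ u\in\Lambda_u). \tag{4.1}
$$

The purpose of this section is to prove the following: *on a compact set $K\subset\widehat\Omega$, any solution $S$ in $\widehat\Omega$ is a uniform limit of fields $\mathcal S(\Psi^0(z)G)$, where the loops $G$ do not depend on $z$ and are holomorphic in $0<|\mu|<1$.* We may assume that $K$ is a union of disjoint closed smooth Jordan domains $K_1,\dots,K_m$.

*Passing to a holomorphic gauge.* This step follows [5]. Let $\Psi$ be a frame of $S$ in a simply connected domain $U$. Since $W$ is entire in $\mu$, the operator $\bar\partial-W\,d\bar z$ defines a holomorphic vector bundle on $U\times\mathbb C$. The base is a contractible Stein manifold, so the bundle is trivial by Grauert's theorem [14]. Thus there is an invertible $F(z,\mu)$, entire in $\mu$, with $\bar\partial F=WF$.

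The determinant of $F$ is holomorphic and can be normalized to $1$. The matrix $W(z,0)$ is lower triangular, so solving two scalar $\bar\partial$-equations gives a lower triangular unimodular solution at $\mu=0$. Multiplying $F$ on the right by a holomorphic function of $z$, we make $F(z,0)$ equal to this solution.

Then $\Phi=F^{-1}\Psi$ is holomorphic in $U\times\mathbb C^*$, and $\partial\Phi\,\Phi^{-1}$ has a simple pole at $\mu=0$ with residue $\frac i2\sigma+c(z)\sigma^-$. After multiplying $\Phi$ on the left by $1+ic\sigma^-$, we have

$$
\partial\Phi=\Big(\frac{i}{2\mu}\sigma+\eta\Big)\Phi,\qquad\mathcal S(\Phi)=S, \tag{4.2}
$$

with $\eta$ traceless and holomorphic in $U\times\mathbb C$. If $\eta_{11}$ is its upper left entry, left multiplication by $\exp(-\sigma\int\eta_{11}dz)$ makes $\eta$ off-diagonal without changing $\mathcal S(\Phi)$.

Applied to the background, this gives a matrix $\Phi^0$, entire in $z$, with $\Phi^0(\Psi^0)^{-1}\in\Lambda_+$.

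*Passing to the whole plane.* Apply the preceding step near each $K_j$. Join $K_1$ to the other $K_j$ by disjoint smooth arcs, so that the union $K'$ of the domains and arcs has connected complement.

On each arc one can choose a piecewise continuous $\eta$, polynomial in $\mu$, such that the transfer matrix of (4.2) along the arc approximates any prescribed loop. This is shown in the Appendix. We prescribe $\Phi(\text{end})\Phi(\text{start})^{-1}$.

On $K$ we replace $\eta$ by a long Taylor polynomial in $\mu$. A change on the arcs that is small in $L^1$ makes $\eta$ continuous on $K'$. Mergelyan's theorem then approximates it by a polynomial $\tilde\eta(z,\mu)$.

Let $\tilde\Phi$ solve (4.2) with $\tilde\eta$ and coincide with $\Phi$ at one point of $K_1$. By continuous dependence on the coefficients, $\tilde\Phi$ approximates $\Phi$ in $\Lambda$, uniformly on $K$. So $\mathcal S(\tilde\Phi)$ approximates $S$. As above, we then make $\tilde\eta$ off-diagonal, and it remains entire.

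*Density of gauge orbits.* Rescale $z$ so that $K$ lies in the unit disc. The pole term becomes $\kappa\sigma/\mu$ with $\kappa\ne0$. Let $\mathcal W$ be the Banach algebra of series $\sum c_{nk}z^n\mu^k$, $n,k\ge0$, with norm $\sum|c_{nk}|$. Identify $f=(f_1,f_2)\in X=\mathcal W^2$ with

$$
\xi=\kappa\sigma/\mu+f_1\sigma^++f_2\sigma^- .
$$

We allow the gauge transformations $\xi\to h\xi h^{-1}+\partial h\,h^{-1}$ for which $\det h=1$, the entries of $h$ and $\partial h$ lie in $\mathcal W$, and $h(z,0)$ is diagonal. We claim that *every gauge equivalence class is dense in $X$.*

Take $y\in X$ with $\partial y\in X$. Apply $h=(1+t\mu y_1\sigma^+)(1+t\mu y_2\sigma^-)$, which preserves the pole term, and then remove the diagonal part as above. This defines continuous maps $\Gamma_t:X\to X$ that preserve equivalence classes. With $\partial^{-1}=\int_0^z$, their first variation is

$$
\Gamma_tf=f+tL_fy+O(t^2),\qquad L_fy=\mu\,\partial y-2\kappa\sigma y+\mu\,\mathcal Ky, \tag{4.3}
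$$

where

$$
\mathcal Ky=2\begin{pmatrix}-f_1\\ f_2\end{pmatrix}\partial^{-1}(f_2y_1-f_1y_2).
$$

It is proved in the Appendix that $L_f$ has dense range for every $f\in X$.

Let $C$ be the closure of an equivalence class, so that $\Gamma_tC\subset C$, and let $f_*\in X$. Ekeland's principle [15], applied to the distance from $f_*$ on the complete metric space $C$, gives $f\in C$ such that

$$
\|f'-f_*\|\ge\|f-f_*\|-\tfrac12\|f'-f\|\qquad\text{for all }f'\in C. \tag{4.4}
$$

Suppose that $d=\|f-f_*\|>0$. Choose $y$ with $\|L_fy-(f_*-f)\|\le d/10$ and put $f'=\Gamma_tf$, $t>0$. Then

$$
\|f'-f_*\|\le d-\tfrac9{10}td+O(t^2),\qquad\|f'-f\|\le\tfrac{11}{10}td+O(t^2).
$$

For small $t$ this contradicts (4.4). Hence $f_*\in C$, which proves the claim.

So there are gauge matrices $h$ for which the coefficient of the equation for $h\Phi^0$ is arbitrarily close to that for $\tilde\Phi$. Put $G=(h\Phi^0)^{-1}\tilde\Phi|_{z=0}$, which is holomorphic in $0<|\mu|<1$. The matrices $h\Phi^0G$ and $\tilde\Phi$ agree at $z=0$, and therefore are close in $\Lambda$ throughout the unit disc. Since $\mathcal S(h\Phi^0G)=\mathcal S(\Psi^0G)$ by (4.1), the statement of this section follows.

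## 5 Soliton structures

It remains to replace $G$ by a loop that produces solitons. For a rank one orthogonal projector $\pi$, put $H=2\pi-1$ and

$$
e_\nu(H)=\exp\big(\tfrac12H\ln b_\nu\big)=b_\nu^{-1/2}(1-\pi+b_\nu\pi).
$$

Take $2\rho<a$, so that either branch of this function is holomorphic for $|\mu|\le2\rho$. Consider the products

$$
e=e_{\nu_1}(H_1)\cdots e_{\nu_N}(H_N)=b^{-1/2}\Pi \tag{5.1}
$$

with distinct $\nu_j\in\mathcal E$. The matrix $\Pi(\mu)$ is rational and unitary on $|\mu|=1$, with $\det\Pi=b$ and $\Pi(1)=1$.

*These products give the fields (2.7).* Let $\ell_j$ be the range of $\Pi(\nu_j)$, and let $D$ be as in Section 2. Choose a smooth $k(z)\in SU(2)$ making $kD(z,0)$ lower triangular, and set

$$
\Psi_N=b^{-1}kD\Psi^0\Pi. \tag{5.2}
$$

Since $D\Psi^0\Pi$ vanishes at each $\nu_j$, the matrix $\Psi_N$ is holomorphic in $0<|\mu|\le1$. It is unimodular and unitary on the unit circle, so it extends to $\mathbb C^*$ by reflection.

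The matrix $\partial\Psi_N\Psi_N^{-1}$ has a simple pole at $\mu=0$ with residue

$$
kD(0)\,V^0_{-1}\,(kD(0))^{-1}, \tag{5.3}
$$

where $V^0_{-1}$ is the residue for the background. This is lower triangular with diagonal $(i/2,-i/2)$. The matrix $\bar\partial\Psi_N\Psi_N^{-1}$ is regular and lower triangular at $\mu=0$. Together with unitarity, these properties force the form (2.2). So $\Psi_N$ is a frame.

Now $\Psi_N(1)=k\Psi^0(1)$ and $\Psi^0e=b^{1/2}(kD)^{-1}\Psi_N$, where the first factor lies in $\Lambda_+$. Hence the solution with frame $\Psi_N$ is (2.7), and

$$
S_N=\mathcal S(\Psi^0e). \tag{5.4}
$$

All choices of the $\ell_j$ occur in this way. Given them, take $\Pi=b\hat D^{-1}$, where $\hat D$ is constructed as $D$ but with $\Psi^0$ replaced by $1$.

*Density of the products.* Let $\mathcal A$ be the algebra of functions holomorphic in $|\mu|<2\rho$ and continuous up to the boundary, with the uniform norm. We show that *under (2.8), and for small $\rho$, the products (5.1) are dense in $SL(2,\mathcal A)$.* The Lie algebra argument below adapts the proof of density of polynomial loops in [16, Section 3.5].

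By compactness we can pass to a subset and assume that $\mathcal E$ is a sequence $\nu_k\to\nu_*$, $|\nu_*|\le1$, which still satisfies (2.8).

Let $\mathcal P_k$ be the set of pairs $(eU,U)$, where $U\in SU(2)$ and $e$ is a product (5.1), possibly empty, that uses only $\nu_k,\nu_{k+1},\dots$. Put $\mathcal G=\bigcap_k\overline{\mathcal P_k}$. This is a closed semigroup in $SL(2,\mathcal A)\times SU(2)$, because two approximating products can be chosen with disjoint sets of eigenvalues. It contains all pairs $(U,U)$.

Since $SU(2)$ is compact, the projection $\mathcal G_1$ of $\mathcal G$ to the first factor is a closed semigroup. It contains every limit of first components of elements of $\mathcal P_k$ with $k\to\infty$. By the product formulae for $\exp(Z+Z')$ and $\exp[Z,Z']$, the set

$$
\mathfrak g=\{Z\in sl(2,\mathcal A):\ e^{tZ}\in\mathcal G_1\text{ for all real }t\}
$$

is a closed real Lie algebra. It contains $su(2)$ and is invariant under conjugation by $SU(2)$. We claim that it also contains $s(\mu)\,su(2)$, for a function $s$ with $\mathrm{Im}\,s(0)\ne0$ and $s'(0)\ne0$.

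Suppose first that $|\nu_*|<1$. Let $\omega$ be the unimodular multiple of $b_{\nu_*}$ with $\omega(0)=i|\nu_*|$. Both $\mathrm{diag}(\omega^{1/2},\omega^{-1/2})$ and its inverse lie in $\mathcal G_1$. Conjugate $\sigma^+-\sigma^-$ by each of them and add the results. We get $(\omega+\omega^{-1})(\sigma^+-\sigma^-)\in\mathfrak g$, so we can take $s=\omega+\omega^{-1}$.

Suppose now that $|\nu_*|=1$. Up to an imaginary constant,

$$
\ln b_{\nu_k}(\mu)=-(1-|\nu_k|)\Big(\frac{\nu_*+\mu}{\nu_*-\mu}+o(1)\Big)
$$

uniformly for $|\mu|\le2\rho$. By (2.8), for every $t>0$ there are arbitrarily remote blocks of indices over which $\sum(1-|\nu_k|)$ tends to $t$. Multiply the $e_{\nu_k}(H)$ over such a block and remove a constant unitary factor. In the limit we obtain

$$
\exp\Big(-\frac t2\,\frac{\nu_*+\mu}{\nu_*-\mu}\,H\Big)\in\mathcal G_1 .
$$

The same holds with $-H$, so we can take $s=i(\nu_*+\mu)/(\nu_*-\mu)$.

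In both cases $s$ does not depend on $\rho$. Fix $\rho$ so small that $s$ is injective, with $\mathrm{Im}\,s\ne0$, near $|\mu|\le2\rho$. The image of this disc and its complex conjugate are then disjoint. Runge's theorem on their union, followed by symmetrization, shows that real polynomials in $s$ are dense in $\mathcal A$.

Since $[su(2),su(2)]=su(2)$, the algebra $\mathfrak g$ contains $su(2)\otimes\mathbb R[s]$. Hence $\mathfrak g=sl(2,\mathcal A)$. The group $SL(2,\mathcal A)$ is connected, so $\mathcal G_1=SL(2,\mathcal A)$.

We still have to remove the constant factor $U$. The set $\{U:(1,U)\in\mathcal G\}$ is a closed subsemigroup of a compact group, hence a subgroup, and it is normal.

Suppose that it lies in $\{\pm1\}$. Then $\mathcal G$ defines a homomorphism $SL(2,\mathcal A)\to SO(3)$ whose restriction to $SU(2)$ is the usual covering. Its graph is closed and its target is compact, so it is continuous. A constant unipotent matrix has conjugates tending to $1$, so its image has trace $3$ and is the identity. Unipotent matrices generate $SL(2,\mathbb C)\supset SU(2)$, and we have a contradiction.

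The normal subgroup is therefore all of $SU(2)$, and $\mathcal G=SL(2,\mathcal A)\times SU(2)$. Taking the second component equal to $1$ gives the required density.

*Completion of the proof of (A).* Factor a loop $G$ from Section 4 as $G=G_+u$, with $G_+\in\Lambda_+$ and $u\in\Lambda_u$. The relation $G_+=Gu^{-1}$ continues $G_+$ holomorphically to $|\mu|<1$. So $G_+u(1)$ belongs to $SL(2,\mathcal A)$ and is a limit of products $e$. By (5.4) and (4.1), the corresponding $N$-soliton structures converge, uniformly on $K$, to

$$
\mathcal S(\Psi^0G_+u(1))=\mathcal S(\Psi^0G).
$$

Combining this with Section 4 and exhausting $\widehat\Omega$ by compact sets, we obtain every solution in $\widehat\Omega$ as a limit. The converse inclusion and the convergence of derivatives were proved in Section 3.

Finally, suppose that the sum (2.8) is finite, so that $c=\prod_{\nu\in\mathcal E}|\nu|>0$. We have $\|D(0)\|\le1$ and $|\det D(0)|\ge c$, whence $\|D(0)^{-1}\|\le1/c$. By (5.3), at a fixed point of $\Omega$ all the structures (2.7) satisfy

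$$
|q_1|\le\|V^0_{-1}\|/c .
$$

By (2.3), $|q_1|$ is a continuous function of $S$ and $\nabla S$, so the same bound holds for their limits. But $\vec S=(\cos(l\,\mathrm{Im}\,z),\sin(l\,\mathrm{Im}\,z),0)$ solves (1.2) for every $l>0$ and has $|q_1|=l/4$. For large $l$ it is not a limit. This completes the proof of (A).

## 6 Conclusion

The Ablowitz–Ladik solitons of [1] form a complete family. They approximate every stationary moving structure in a simply connected domain, whatever its boundary values, and they can approximate unrelated structures in disjoint regions simultaneously. The ground state can be replaced by any entire background, for instance by a regular real elliptic solution of [1].

Condition (2.8) has a physical meaning. By [1], a soliton with eigenvalue $\nu$ carries the energy $v(|\nu|^{-1}-|\nu|)$ per unit length. So the solitons with eigenvalues in $\mathcal E$ are complete exactly when the sum of their linear energies is infinite.

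Estimate (B) shows that any nonzero velocity imposes a minimal size on structures of given local energy. In the original units, if a disc of radius $r\le4g/v$ contains magnetic energy at most $\pi gM$, then at its centre

$$
|\nabla\vec S|\le\frac vg\Big(\frac{64gM}{vr}\Big)^{4M}.
$$

Several questions remain open. We do not claim that the growth in $M$ in (2.9) is optimal. The proof of (A) gives no bound on the number of solitons needed for a given accuracy. It also does not settle the case of eigenvalue sets that accumulate at zero and satisfy the Blaschke condition away from it.

## Appendix

*Transfer matrices along an arc.* Call a loop *attainable* if, along every sequence of subarcs with lengths tending to zero, it is a limit of transfer matrices of (4.2). The coefficients $\eta$ are required to be piecewise continuous, traceless and polynomial in $\mu$. Attainable loops form a closed semigroup, since each subarc can be split in two.

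Let $\epsilon$ be the increment of $z$ along a subarc. The choice $\eta=Z(\mu)/\epsilon$ gives the transfer matrix $\exp(i\epsilon\sigma/2\mu+Z)$. So $e^Z$ is attainable for every traceless polynomial $Z$.

Next put $n=1+ic\sigma^+/\epsilon$. Approximate $n^{-1}$ and $n$ on two much shorter end pieces of the subarc, and take $\eta=0$ between them. In this way we attain the limit of

$$
n\,e^{i\epsilon\sigma/2\mu}\,n^{-1}=\exp\frac{i\epsilon\sigma/2+c\sigma^+}{\mu},
$$

which is $1+c\sigma^+/\mu$. It follows that

$$
(1+\sigma^+/\mu)(1-\mu\sigma^-)(1+\sigma^+/\mu)=\sigma^+/\mu-\mu\sigma^-
$$

is attainable, and hence so are $\mathrm{diag}(\mu^{-1},\mu)$ and its inverse. Conjugating by them gives $1+Q\sigma^\pm$ for all Laurent polynomials $Q$, and by closure for all smooth $Q$.

These elementary loops generate a neighbourhood of $1$ in the connected group $\Lambda$, so every loop is attainable. To prescribe the transfer matrix along a whole arc, use a short initial subarc and put $\eta=0$ on the rest.

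*Density of the range of $L_f$.* Let $\mathcal R$ be the closure of the range of the operator (4.3). It is invariant under multiplication by $\mu$. Give $X$ the sum of the norms of the two components, and put $X_n=z^nX$.

The operator $\partial^{-1}$ maps $X_n$ into $X_{n+1}$ with norm at most $1/(n+1)$. Hence $\mathcal K\partial^{-1}$ maps $X_n$ into $X_{n+2}$ with norm $O((n+1)^{-2})$, and $1+\mathcal K\partial^{-1}$ is inverted by its Neumann series. Thus

$$
J=\sigma\partial^{-1}(1+\mathcal K\partial^{-1})^{-1}=\sigma\partial^{-1}+J',
$$

where $J'$ maps $X_n$ into $X_{n+3}$ with norm at most $C(n+1)^{-3}$.

For $u\in X$ and $y=\partial^{-1}(1+\mathcal K\partial^{-1})^{-1}u$ one has $L_fy=\mu u-2\kappa Ju$. Therefore $J\mathcal R\subset\mathcal R$.

Let $c$ be one of the two standard basis vectors of $\mathbb C^2$. Then

$$
u_0=L_f(-\sigma c/2\kappa)=c+r_0,\qquad r_0\in X_1 .
$$

The vectors $u_k=k!\,J^ku_0$ lie in $\mathcal R$. They have the form $u_k=z^k\sigma^kc+r_k$, where

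$$
r_k\in X_{k+1},\qquad r_{k+1}=(k+1)\big(\sigma\partial^{-1}r_k+J'u_k\big).
$$

It follows that

$$
\|r_{k+1}\|\le\frac{k+1}{k+2}\|r_k\|+\frac{C(1+\|r_k\|)}{(k+1)^2}.
$$

For $s_k=(k+1)\|r_k\|$ this gives

$$
s_{k+1}\le\Big(1+\frac{2C}{(k+1)^2}\Big)s_k+\frac{2C}{k+1}.
$$

So $s_k=O(\ln k)$, and $\|r_k\|\to0$.

The vectors $\mu^lz^k\sigma^kc$ form, up to signs, the standard $\ell^1$ basis of $X$. Let $T$ be the bounded operator that sends each of them to the corresponding $\mu^lu_k$. The difference $T-1$ maps $X_n$ into $X_{n+1}$, and its norm on $X_n$ tends to zero as $n\to\infty$. Its spectral radius is therefore zero, and $T$ is invertible. The range of $T$ lies in $\mathcal R$, so $\mathcal R=X$.
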